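\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\title{Holomorphic extension from the sphere along two bunches of complex lines: a proof by Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a,b$ be distinct points of the closed unit ball in $\mathbb C^n$, $n\ge2$. Agranovsky proved that a real-analytic function on the unit sphere which extends holomorphically along each complex line through $a$ or $b$ extends holomorphically to the ball. We give a short elementary proof. One Laurent expansion shows that the function extends along all lines close to the line joining $a$ and $b$, and the identity theorem then yields the tangential Cauchy--Riemann equations. The argument is the same in all dimensions, and for interior and boundary points.
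\end{abstract}

\section{Introduction and the main result}\label{S:intro}

Boundary values of holomorphic functions can be recognized one complex line at a time. This was shown for the ball by Agranovsky and Val'sky \cite{AV}, and for general domains by Stout \cite{St}. Agranovsky and Semenov \cite{AS} found that the lines meeting an open subset of the domain are enough. We are concerned with the lines meeting a set of two points.

We first fix the terminology. Let $B^n$ be the open unit ball in $\mathbb C^n$, $n\ge2$. By $A(\partial B^n)$ we mean the boundary values of functions continuous on $\overline{B^n}$ and holomorphic in $B^n$. A function \emph{extends along} a complex line $L$ if its restriction to $L\cap\partial B^n$ has a continuous extension to $L\cap\overline{B^n}$, holomorphic in $L\cap B^n$. The bunch of complex lines through a point $a$ is denoted by $\mathcal L_a$.

A single bunch with an interior vertex does not test membership in $A(\partial B^n)$, since the squared modulus of a coordinate extends along all lines in $\mathcal L_0$. For two bunches one has the following result.

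\begin{theorem}[Agranovsky \cite{A1}]\label{T:main}
Let $a,b\in\overline{B^n}$ be distinct. If a real-analytic function $f$ on $\partial B^n$ extends along every line in $\mathcal L_a\cup\mathcal L_b$, then $f\in A(\partial B^n)$.
\end{theorem}

Several proofs are known. The original one rests on a theorem about meromorphic extension from chains of circles \cite{A0}. Globevnik \cite{G} treated $f\in C^\infty(\partial B^2)$, using semiquadrics and an extension argument of Lewy and Tumanov. The proof in \cite{A2} combines Globevnik's planar theorem with the invariant Poisson integral. Baracco \cite{B1} lifts the discs to the projectivized cotangent bundle and propagates holomorphic extendibility of CR functions along the lifts; see also \cite{B3}. He also showed that one \emph{boundary} point suffices, and for that case he found an elementary proof in $\mathbb C^2$, which passes to $\mathbb C^n$ by slicing and Forelli's theorem \cite{B2}.

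The purpose of this note is to prove Theorem \ref{T:main} without these tools. The plan is as follows. Take the line through $a$ and $b$ as the $z$-axis, and let $w$ stand for the other coordinates. Near the axis, $f$ is a holomorphic function of $z$, $w$ and $\bar w/\bar z$, which we expand in a Laurent series in $z$. The regular part extends along \emph{all} lines close to the axis. The principal part is zero, because its leading coefficients can have a pole only at $a$, and also only at $b$. Thus $f$ extends along an open set of lines. By real-analyticity its first moment vanishes on every line, so $f$ is a CR function.

The closest earlier work is Baracco's. The quotient $\bar w/\bar z$ is the fibre coordinate of his lifts, and formula (\ref{E:u}) below is Lempert's lift \cite{L} of a straight disc. Letting one vertex remove the singularity left by the other is an idea present in \cite{B3,G}. Rescaling the moments to isolate a lowest-order term is the method of \cite{B2}, where the discs shrink to a boundary point. Analytic continuation of moments and the passage to tangent lines are familiar devices, both used in \cite{A2}. What appears to be new is the Laurent splitting along the joining line, which turns two bunches into an open set of lines.

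\section{Some lemmas}\label{S:lemmas}

Write points of $\mathbb C^n$ as $Z=(z,w)\in\mathbb C\times\mathbb C^{n-1}$, and put $w\cdot u=\sum w_ju_j$. Automorphisms of $B^n$ are holomorphic near $\overline{B^n}$, act transitively on $B^n$, and preserve complex lines \cite[Ch.~2]{R}. After moving $(a+b)/2\in B^n$ to the origin and rotating, we may assume that
$$a=(a_1,0),\qquad b=(b_1,0),\qquad a_1\ne b_1,\qquad |a_1|,|b_1|\le1.$$
The lines close to the $z$-axis are
$$L_{p,q}=\{w=p+zq\},\qquad p,q\in\mathbb C^{n-1}\ \text{small}.$$

\begin{lemma}\label{L:G}
Let $f$ be real-analytic on $\partial B^n$. There are $\varepsilon\in(0,1)$, a polydisc $W\subset\mathbb C^{2n-2}$ centered at $0$, and a function $G(z,w,u)$ holomorphic on $\{1-\varepsilon<|z|<1+\varepsilon\}\times W$, such that
$$f(z,w)=G(z,w,\bar w/\bar z)\qquad\text{for }(z,w)\in\partial B^n\text{ with }w\text{ small}.$$
\end{lemma}

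\pf By real-analyticity, $f(z,w)=F(z,w,\bar z,\bar w)$ with $F$ holomorphic near the set $\{(Z,\bar Z):Z\in\partial B^n\}\subset\mathbb C^{2n}$. If $(z,w)\in\partial B^n$ and $u=\bar w/\bar z$, then $z+w\cdot u=1/\bar z$. So we may take
$$G(z,w,u)=F\Bigl(z,\ w,\ \frac1{z+w\cdot u},\ \frac u{z+w\cdot u}\Bigr),$$
which is holomorphic near the circle $\{|z|=1,\ w=u=0\}$. \qed

Expand $G$ in a Laurent series in $z$ and write
$$G=G^++G^-,$$
where $G^+$ collects the nonnegative powers of $z$ and $G^-$ the negative ones. Then $G^+$ is holomorphic on $\{|z|<1+\varepsilon\}\times W$, and $G^-$ on $\{|z|>1-\varepsilon\}\times W$. Let $f^\pm(z,w)=G^\pm(z,w,\bar w/\bar z)$, so that $f=f^++f^-$ on the part of the sphere near the $z$-axis.

\begin{lemma}\label{L:plus}
The function $f^+$ extends along $L_{p,q}$ for all sufficiently small $p,q$.
\end{lemma}

\pf On $L_{p,q}\cap\partial B^n$ we have $\bar w=\bar p+\bar z\bar q$, so the equation of the sphere reads $\bar z(z+w\cdot\bar q)=1-w\cdot\bar p$. Hence, on this circle,
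\begin{equation}\label{E:u}
\frac{\bar w}{\bar z}=\bar q+\frac{z+w\cdot\bar q}{1-w\cdot\bar p}\,\bar p .
\end{equation}
Call the right-hand side $u(z,w)$. For small $p,q$, both $w$ and $u(z,w)$ are holomorphic and uniformly small on the closed disc $L_{p,q}\cap\overline{B^n}$. Therefore $G^+(z,w,u(z,w))$ is the required extension. \qed

\begin{lemma}\label{L:minus}
If $f$ extends along every line in $\mathcal L_a\cup\mathcal L_b$, then $G^-=0$.
\end{lemma}

\pf Write $G^-=\sum c_{\alpha\beta}(z)w^\alpha u^\beta$ in multi-index notation. Each $c_{\alpha\beta}$ is holomorphic for $|z|>1-\varepsilon$ and contains only negative powers of $z$. Suppose that $G^-\ne0$, and let $N$ be the least value of $|\alpha|+|\beta|$ for which $c_{\alpha\beta}\not\equiv0$.

Fix $q\in\mathbb C^{n-1}$. For small $t>0$, the function $f^-=f-f^+$ extends along the line $w=t(z-a_1)q$ through $a$, by the hypothesis and Lemma \ref{L:plus}. This line meets the sphere over a circle $\Gamma_t$ in the $z$-plane, and Cauchy's theorem gives
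$$\int_{\Gamma_t}G^-\Bigl(z,\ t(z-a_1)q,\ t\Bigl(1-\frac{\bar a_1}{\bar z}\Bigr)\bar q\Bigr)z^k\,dz=0,\qquad k=0,1,2,\dots$$
Divide by $t^N$ and let $t\to0$. The circle $\Gamma_t$ tends to the unit circle, where $1/\bar z=z$, and only the terms of degree $N$ survive:
\begin{equation}\label{E:limit}
\sum_{|\alpha|+|\beta|=N}q^\alpha\bar q^{\,\beta}\int_{|z|=1}c_{\alpha\beta}(z)(z-a_1)^{|\alpha|}(1-\bar a_1z)^{|\beta|}\,z^k\,dz=0 .
\end{equation}
Since $q$ is arbitrary and the monomials $q^\alpha\bar q^{\,\beta}$ are linearly independent, each integral in (\ref{E:limit}) vanishes for all $k\ge0$. Thus, for $|\alpha|+|\beta|=N$, the function
\begin{equation}\label{E:product}
c_{\alpha\beta}(z)(z-a_1)^{|\alpha|}(1-\bar a_1z)^{|\beta|}
\end{equation}
extends holomorphically to the unit disc. As $1-\bar a_1z\ne0$ for $|z|<1$, the function $c_{\alpha\beta}$ continues meromorphically to the open disc, with no pole except possibly $a_1$.

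The same argument for $b$ shows that this continuation has no pole except possibly $b_1$. Since $a_1\ne b_1$, it is holomorphic. But $c_{\alpha\beta}$ contains only negative powers of $z$, so $c_{\alpha\beta}\equiv0$ whenever $|\alpha|+|\beta|=N$. This contradicts the choice of $N$. \qed

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

By Lemmas \ref{L:plus} and \ref{L:minus}, $f$ extends along all complex lines close to the $z$-axis.

Let $\eta,\xi$ be the first two columns of a unitary matrix $U\in U(n)$, let $s\in\mathbb R$, and put
$$m(U,s)=\int_0^{2\pi}f(\xi\cos s+e^{i\theta}\eta\sin s)\,e^{i\theta}\,d\theta .$$
For $0<s<\pi$ the integral is taken over the circle in which the line $\xi\cos s+\mathbb C\eta$ meets the sphere. When $(U,s)$ is near $(I,\pi/2)$, this line is close to the $z$-axis, so $m(U,s)=0$ by Cauchy's theorem. Since $m$ is real-analytic on the connected manifold $U(n)\times\mathbb R$, it vanishes identically.

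Extend $f$ smoothly off the sphere and differentiate at $s=0$:
\begin{equation}\label{E:CR}
0=\frac{\partial m}{\partial s}(U,0)=2\pi\sum_{j=1}^n\bar\eta_j\frac{\partial f}{\partial\bar Z_j}(\xi).
\end{equation}
This holds for every $\xi\in\partial B^n$ and every unit vector $\eta\perp\xi$, so $f$ satisfies the tangential Cauchy--Riemann equations. By the classical Hartogs--Bochner theorem \cite[\S2.3]{H}, a smooth solution of these equations on $\partial B^n$, $n\ge2$, belongs to $A(\partial B^n)$. \qed

\section{Concluding remarks}\label{S:remarks}

\begin{itemize}
\item
For the ball, the Hartogs--Bochner theorem has a proof of a few lines, which we include for completeness. Let $h\in C^\infty(\overline{B^n})$ be the harmonic extension of $f$, and put $h_k=\partial h/\partial\bar Z_k$. By (\ref{E:CR}) the vector $(h_1,\dots,h_n)(\xi)$ is a multiple of $\xi$, so $Z_jh_k-Z_kh_j=0$ on the sphere. These functions are harmonic, because $\Delta(Z_jh_k)=4\,\partial h_k/\partial\bar Z_j$ is symmetric in $j,k$. Hence they vanish in $B^n$. Applying $\partial/\partial Z_j$, summing over $j$ and using $\Delta h=0$, we get
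$$\Bigl(n-1+\sum_jZ_j\frac{\partial}{\partial Z_j}\Bigr)h_k=0.$$
This operator multiplies $Z^\gamma\bar Z^\delta$ by $n-1+|\gamma|>0$. So the Taylor series of the harmonic function $h_k$ at $0$ vanishes, and $h$ is holomorphic.

\item
If $|a_1|=1$, then (\ref{E:product}) already excludes poles in the open disc, and the point $b$ is not needed. The same proof therefore gives Baracco's theorem \cite{B1,B2} that one boundary point suffices. For an interior point the pole can occur. If $n=2$ and $f=|z|^2$, then $G=z/(z+wu)$, and the leading term of $G^-$ is $-wu/z$, with its pole at the vertex $a=0$.

\item
Real-analyticity is used twice, in Lemma \ref{L:G} and in the continuation of $m$. Our argument does not give Globevnik's extension \cite{G} of Theorem \ref{T:main} to $C^\infty$ functions. For functions of finite smoothness the theorem is false \cite{G}.
\end{itemize}

\end{document}
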